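\documentclass[runningheads,envcountsect,envcountsame]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,stmaryrd,booktabs}
\usepackage{hyperref}

\newcommand{\nil}{\mathbf{0}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\conf}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\sem}[1]{\llbracket#1\rrbracket}
\newcommand{\op}[1]{\langle#1\rangle}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\hilb}{\mathcal{H}}
\newcommand{\lin}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ins}{\mathcal{I}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rel}{\mathrel{\mathcal{R}}}
\newcommand{\simc}{\sim_{\#}}
\newcommand{\rt}{\approx_{r}}
\newcommand{\poss}{\approx_{0}}
\newcommand{\swap}{\rightleftharpoons}
\newcommand{\tags}{{:}}
\newcommand{\In}{\mathit{In}}
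\newcommand{\Out}{\mathit{Out}}
\newcommand{\Src}{\mathsf{Src}}
\newcommand{\Leak}{\mathsf{Leak}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\Coin}{\mathsf{Coin}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\mv}{mv}
\DeclareMathOperator{\menu}{menu}
\DeclareMathOperator{\env}{env}
\DeclareMathOperator{\diag}{diag}
\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}
\newenvironment{proofsketch}{\par\noindent\emph{Proof sketch.}\ }{\qed\par\medskip}

\begin{document}

\title{Quantum Indistinguishability Forces Linear Time\\ and Makes Schedulers Unavoidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Quantum Indistinguishability Forces Linear Time}
\institute{}
\maketitle

\begin{abstract}
An equivalence of quantum processes should be compositional, and should not
separate systems that no experiment can tell apart. Ceragioli, Gadducci,
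Lomurno and Tedeschi obtained both properties by tagging choices and
restricting schedulers. We show that a restriction of this kind is
unavoidable, and we determine the weakest one. We assume only that
bisimilar systems are equivalent, and that a random source of $\ket0$ or
$\ket1$ can be replaced by a random source of $\ket+$ or $\ket-$. In a
finite-control calculus with tags, recursion and quantum communication,
these two requirements generate exactly an operator-valued ready-trace
equivalence. It is a congruence, and the schedulers that respect the two
requirements are exactly those that behave as a function of the labels
offered and chosen so far. Without tags, every congruence that meets the
requirements equates all coins of bias strictly between $0$ and $1$. On
recursion-free processes, what survives is precisely the set of possible
behaviours.
\keywords{Quantum process calculi \and ready traces \and schedulers \and
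impossibility results.}
\end{abstract}

\section{Introduction}

The participants of a quantum protocol exchange qubits and classical
messages, race with each other, and face an environment whose choices are
unknown. Process calculi for such systems have been studied for two
decades~\cite{gay,lalire,fdy}, with the aim of proving a protocol correct by
showing it equivalent to its specification. This needs an equivalence that
is preserved by composition, and that makes no distinction that a physical
observer cannot make. Getting both has turned out to be hard.

One example accounts for most of the difficulty. A first source emits
$\ket0$ or $\ket1$ at random, and a second emits $\ket+$ or $\ket-$. Both
produce the density operator $\I/2$, so no experiment separates them.
Bisimilarities based on probabilistic transition systems often
do~\cite{davidson,kubota}. The reason is that the choices of a
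non-deterministic receiver can be resolved according to the state of the
qubit, which nobody has measured~\cite{popl}. Ceragioli, Gadducci, Lomurno
and Tedeschi~\cite{aplas,journal} repair this in their calculus lqCCS. Each
choice carries a tag, and a scheduler picks a tag without looking at the
system. The resulting bisimilarity equates the sources and is preserved by
parallel composition.

Three questions remain. Are tags necessary, or could a better definition do
without them? How much more could a scheduler be allowed to see? Is there a
canonical equivalence, or only a range of designs? The second question is
posed in~\cite{aplas}, together with that of comparing tag-based schedulers
with semantic ones.

In this paper we answer these questions by studying all equivalences at
once. We call an equivalence \emph{adequate} if it relates strongly bisimilar
systems, and if replacing one source by the other in a program does not
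change its class. The first requirement says that behaviour is determined
by the transition system. It is shared by the usual strong, weak, testing
and trace semantics. The second is a single instance of quantum
indistinguishability. We prove the following.

\begin{enumerate}
\item \emph{Linear time is forced} (Theorem~\ref{thm:main}). The least
adequate equivalence is equality of \emph{ready traces}, which record the
labels performed, the menus of labels on offer, and the quantum operation
carried out along the way. It is a congruence. Thus the equation between
the two sources implies every other identification of ready-trace
semantics, even for recursive processes.

\item \emph{The admissible schedulers are the menu schedulers}
(Theorem~\ref{thm:sched}). Let a scheduler be any function of the run,
density operators included. It respects the two requirements if and only if
it behaves like a scheduler that sees only past menus and labels.
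Ready-trace equivalence is fully abstract for these schedulers
(Theorem~\ref{thm:fa}).

\item \emph{Tags cannot be dropped} (Theorems~\ref{thm:nogo}
and~\ref{thm:poss}). An equivalence that contains untagged probabilistic
bisimilarity, is preserved by parallel composition and restriction, and
equates the two sources, cannot tell a coin of bias $10^{-9}$ from one of
bias $1-10^{-9}$. On recursion-free processes we determine the collapse
exactly: only the ranges of the Choi operators are left.
\end{enumerate}

The only way to keep probabilities without tags, under our requirements, is
to give up the law $P+P=P$. A choice between equal labels then behaves as a
fair coin. Table~\ref{tab:summary} lists the three cases. The impossibility
theorem is proved for lqCCS as it stands. The exact characterisations are
proved for a variant with finite-control recursion, in which a quantum
operation can be fused with a communication.

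\begin{table}[t]
\centering
\caption{What the equation between the two sources leaves observable.}
\label{tab:summary}
\begin{tabular}{l@{\quad}l}
\toprule
Choices & Least equivalence\\
\midrule
tagged & ready traces\\
untagged, without $P+P=P$ & ready traces, with multisets as menus\\
untagged, with $P+P=P$ & possible behaviours only (recursion-free case)\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{\textbf{Related Works.}}
The closest works are~\cite{aplas} and its extended version~\cite{journal},
which adds a semantics based on quantum distributions and decides
bisimilarity for a class of processes. They show that one class of
schedulers is sufficient. That unconstrained choice makes one particular
bisimilarity separate the sources is shown in~\cite{popl}. Our results
concern necessity, and hold for every equivalence.

Theorem~\ref{thm:nogo} explains a pattern in earlier proposals. Open
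bisimilarity~\cite{dengfeng} is compositional but separates the sources.
Distribution-based bisimilarities~\cite{fengying,deng} were designed to
equate them, and that of~\cite{deng} is not preserved by parallel
composition~\cite{popl}. The equivalence of~\cite{popl} equates them by
constraining observers but not processes. Other proposals do not rely on
bisimilarity of the standard transition system. Davidson~\cite{davidson}
delays the branching caused by a measurement until its result is output.
Yasuda, Kubota and Kakutani~\cite{yasuda} let schedulers read the text of
the process.

Several ingredients come from classical concurrency. Ready traces are
from~\cite{bbk}. Tags, and schedulers that test whether a tag is enabled,
are from~\cite{cp}. Georgievska and Andova~\cite{ga} obtain a probabilistic
ready-trace congruence from suitably restricted schedulers. The conflict
between idempotent choice and distributivity over probability is well
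known~\cite{mmss,vw}, and Keimel and Plotkin~\cite{kp} show that the
distributive law erases quantitative information. Our collapse argument is
a relative of theirs. Classically one can simply reject that law. Here it is
derived from an equation that physics imposes. Our normal form is a
belief-state determinisation, as in~\cite{sbbr}, carried out inside the
calculus. The linearity argument for schedulers is in the spirit of
Gisin's~\cite{gisin}. We also use composition and realisation of quantum
combs~\cite{gw,cdp}.

\paragraph{\textbf{Synopsis.}}
Section~\ref{sec:bg} fixes notation and Section~\ref{sec:calc} presents the
calculus. Section~\ref{sec:eq} contains the results, and
Section~\ref{sec:conc} concludes. Proofs that are sketched in the text are
given in full in the appendices.

\section{Background}\label{sec:bg}

\subsection{Probability Distributions}
Distributions have finite support. We write $\sum_i p_i\bullet s_i$ for the
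distribution that gives weight $p_i$ to $s_i$, omitting terms of weight zero
and adding the weights of equal elements. Given an equivalence relation, a
distribution on elements induces one on classes. For a finite multiset $m$,
we write $m(x)$ for the multiplicity of $x$ and $m^\flat$ for the underlying
set. The number $\ind{\varphi}$ is $1$ if $\varphi$ holds and $0$ otherwise.

\subsection{Quantum Computing}
Hilbert spaces are finite-dimensional, and $\lin(\hilb)$ is the space of
operators on $\hilb$. A \emph{state} is a positive operator of trace one. We
put $\ket\pm=(\ket0\pm\ket1)/\sqrt2$. A \emph{channel} is a
trace-preserving completely positive (CP) map. An \emph{instrument} is a
finite family $(\E_i)_i$ of CP maps with a common domain such that
$\sum_i\tr\E_i(X)=\tr X$. Outcome $i$ occurs on $\rho$ with probability
$\tr\E_i(\rho)$. Maps are tacitly tensored with identities, and tensor
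factors are reordered as needed. The \emph{Choi operator} of $\Phi$ is
$\Ch\Phi=\sum_{a,b}\ket a\bra b\otimes\Phi(\ket a\bra b)$. We use the
following standard facts; see~\cite{watrous}.

\begin{fact}\label{fact}
\begin{enumerate}
\item $\Ch\Phi$ determines $\Phi$, and is positive iff $\Phi$ is CP.
\item The range of a sum of positive operators is the sum of their ranges.
Positive operators $A,B$ have the same range iff $A\le nB$ and $B\le nA$ for
some $n$.
\item Every CP map $\Phi\colon\lin(\hilb)\to\lin(\mathcal O)$ has a
\emph{dilation}, i.e.\ an operator $V\colon\hilb\to\mathcal O\otimes\mathcal M$
with $\Phi(X)=\tr_{\mathcal M}(VXV^\dag)$. If $V$ and $V'$ are dilations of
the same map, then $V'=(\I\otimes W)V$ for a partial isometry $W$.
\end{enumerate}
\end{fact}

\section{A Quantum Process Algebra}\label{sec:calc}

\subsection{Syntax and Type System}

Fix a nonempty set of \emph{tags} with a binary operation $(s,s')$, which
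names synchronisations. In the \emph{tagged} calculus, tags are freely
generated from infinitely many atoms. In the \emph{untagged} calculus there
is a single tag. Unless stated otherwise, our results hold for both.

Each channel name $c$ carries a fixed number of qubits, possibly zero, and
there are infinitely many names of each kind. A \emph{label} $\ell$ is
$s\tags\tau$, $s\tags c?$ or $s\tags c!$ for a tag $s$. We write $\In_\ell$ and
$\Out_\ell$ for the spaces of the qubits that $\ell$ receives and sends; they
are $\mathbb C$ when there are none. \emph{Processes} $P$ and
\emph{computations} $D$ are given by
\begin{align*}
P&\Coloneqq \nil_{\tilde q}\ \mid\
 \ell\op{\Ins}(\tilde q).(\tilde r_1.D_1,\dots,\tilde r_k.D_k)\ \mid\
 P+P\ \mid\ P\parallel P\ \mid\ P\setminus c\ \mid\ A(\tilde q)\\
D&\Coloneqq P\ \mid\
 \op{\Ins}(\tilde q).(\tilde r_1.D_1,\dots,\tilde r_k.D_k)\ \mid\
 \Src_{01}(r).D\ \mid\ \Src_{\pm}(r).D
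\end{align*}
Here $\Ins=(\E_1,\dots,\E_k)$ is an instrument. It consumes the qubits
$\tilde q$, and on outcome $i$ it produces the qubits $\tilde r_i$, which are
bound in $D_i$. In a prefix with label $\ell$, it also consumes $\In_\ell$ and
produces $\Out_\ell$. We omit qubit names when they are clear, and write
$\ell.D$ when the instrument does nothing. The computation
$\op{(\frac12,\frac12)}.(D_1,D_2)$ tosses a fair coin, and is written
$D_1\oplus D_2$.

The two sources create a fresh qubit $r$ and keep no record of its value.
They behave as
\[
\op{(\tfrac12\proj0,\tfrac12\proj1)}.(r.D,\,r.D)
\qquad\text{and}\qquad
\op{(\tfrac12\proj+,\tfrac12\proj-)}.(r.D,\,r.D).
\]

The type of a term is the set $\Sigma$ of qubits that it owns, and
$\hilb_D$ is the corresponding space. Typing is linear, as in lqCCS. The
terms $\nil_{\tilde q}$ and $A(\tilde q)$ own the distinct qubits $\tilde q$. Summands
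have the same type, parallel components have disjoint types, and restriction
does not change the type. An instrument in a term of type $\Sigma$ requires
$\tilde q\subseteq\Sigma$, and each $D_i$ has type
$(\Sigma\setminus\tilde q)\uplus\tilde r_i$. Empty sums denote $\nil$.

A term comes with finitely many definitions $A(\tilde q)=P$. Their bodies
contain no parallel composition or restriction, and contain constants only
under a prefix. A term without constants is \emph{recursion-free}.

The prefixes of lqCCS are special cases. Superoperators and measurements
are $\tau$-prefixes, and sending or receiving a qubit is a prefix whose
instrument is the identity. Classical values from finite sets are encoded
with sums, as usual. There are three differences from lqCCS: we have
recursion, qubit names are not observable, and a quantum operation need not
take a step of its own.

\subsection{Operational Semantics}

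A \emph{branch} is a pair $(\E,P)$ of a CP map and a process. Each
computation has a finite list of branches:
\[
\br(P)=[(\mathrm{id},P)],\qquad
\br(\op\Ins.(D_i)_i)=[(\F\circ\E_i,P)\mid i\le k,\ (\F,P)\in\br(D_i)].
\]
A \emph{move} is a pair $(\ell,L)$ of a label and a list of branches. The
finite multiset $\mv(P)$ of the moves of $P$ is defined as follows.
\begin{itemize}
\item $\nil$ has no moves, and $\ell\op\Ins.(D_i)_i$ has the single move
$(\ell,\br(\op\Ins.(D_i)_i))$.
\item $\mv(P+Q)$ is the multiset union of $\mv(P)$ and $\mv(Q)$. A constant
has the moves of its body.
\item $P\setminus c$ has the moves of $P$ whose label is not on $c$, with each
target $P'$ replaced by $P'\setminus c$.
\item $P\parallel Q$ has the moves of $P$, with targets $P'\parallel Q$, and
those of $Q$, with targets $P\parallel Q'$. Moreover, each move
$(s\tags c!,L)$ of $P$ and each move $(s'\tags c?,L')$ of $Q$ give the move
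\[
\big((s,s')\tags\tau,\ [(\F\circ\E,P'\parallel Q')\mid(\E,P')\in L,\ (\F,Q')\in L']\big),
\]
where the qubits sent by $\E$ are fed to $\F$. The same holds when $P$
receives and $Q$ sends.
\end{itemize}
The maps of a move form an instrument. The one paired with $P'$ goes from
$\lin(\hilb_P\otimes\In_\ell)$ to $\lin(\hilb_{P'}\otimes\Out_\ell)$.

The \emph{menu} $\menu(P)$ is the multiset of the labels of $\mv(P)$. Up to
renaming of qubits, finitely many processes are \emph{reachable} from a
computation by following branches. A computation is \emph{determinate} if no
reachable menu has a repeated label. This is the counterpart of the
deterministic tagging assumed in~\cite{aplas}. It is \emph{closed} if it owns
no qubits and no label in a reachable menu carries qubits.

A \emph{configuration} $C=\conf{\rho,P}$ consists of a process and a state
on $\hilb_P\otimes E$, where the \emph{environment} $E$ is a finite list of
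further qubits. Configurations are taken up to renaming of the qubits of
$P$. We put $\env(C)=\tr_{\hilb_P}\rho$. For a channel $\Lambda$ from $E$ to
another list of qubits, we put $\Lambda C=\conf{\Lambda(\rho),P}$. A list of
branches $L$ turns a state into the distribution
\[
L(\rho)=\sum_{(\E,P')\in L}\tr\E(\rho)\bullet
  \conf{\E(\rho)/\tr\E(\rho),\,P'} .
\]
We write $\conf{\rho,D}$ for $\br(D)(\rho)$. If $E=\In_\ell\otimes E'$, each
move $(\ell,L)$ of $P$ gives one \emph{transition}
$\conf{\rho,P}\xrightarrow{\ell}L(\rho)$. The new environment is
$\Out_\ell\otimes E'$.

\section{Behavioural Equivalence}\label{sec:eq}

\subsection{Adequate Equivalences}

We start from a strong version of open bisimilarity~\cite{dengfeng}, and
from a finer variant that counts transitions.

\begin{definition}[Bisimilarity]
An equivalence $\rel$ on configurations is a \emph{bisimulation} if
$C\rel C'$ implies that
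\begin{itemize}
\item $\env(C)=\env(C')$, and $\Lambda C\rel\Lambda C'$ for each channel
$\Lambda$ on the environment;
\item for each $\ell$, the $\ell$-transitions of $C$ and of $C'$ induce the same
set of distributions on $\rel$-classes.
\end{itemize}
It is a \emph{counting} bisimulation if they induce the same multiset. For
$D,D'$ of the same type, $D\sim D'$ holds if there is a bisimulation such
that $\conf{\rho,D}$ and $\conf{\rho,D'}$ induce the same distribution on its
classes, for all $E$ and all states $\rho$ on $\hilb_D\otimes E$. The relation
$\simc$ is defined likewise from counting bisimulations.
\end{definition}

Clearly ${\simc}\subseteq{\sim}$, and the two agree on determinate
computations. Only $\sim$ validates $P+P=P$.

Write $D\swap D'$ if $D'$ is obtained from $D$ by exchanging $\Src_{01}$ and
$\Src_\pm$ at some of their occurrences, in the term or in its definitions.

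\begin{definition}[Adequacy]
An equivalence on a class of computations is \emph{adequate} if it contains
the restrictions of $\simc$ and $\swap$ to that class.
\end{definition}

We use $\simc$ because it gives the weaker requirement. Adequacy does not
ask for linearity or continuity, nor for any identification of ensembles
other than that of the two sources.

\subsection{Ready-Trace Equivalence}\label{sec:rt}

A \emph{ready trace} is a sequence $w=m_0\ell_1m_1\cdots\ell_nm_n$ of menus and
labels. Let $\In(w)$ and $\Out(w)$ be the tensor products of the spaces
$\In_{\ell_i}$ and $\Out_{\ell_i}$.

\begin{definition}[Ready-Trace Equivalence]
The CP map $\sem D(w)$ from $\lin(\hilb_D\otimes\In(w))$ to $\lin(\Out(w))$ is
defined by
\begin{align*}
\sem P(m)&=\ind{\menu(P)=m}\cdot\tr,\\
\sem P(m\ell w)&=\ind{\menu(P)=m}
  \sum_{(\ell,L)\in\mv(P)}\ \sum_{(\E,P')\in L}\sem{P'}(w)\circ\E,\\
\sem D(w)&=\sum_{(\E,P)\in\br(D)}\sem P(w)\circ\E .
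\end{align*}
We write $D\rt D'$ if $D$ and $D'$ have the same type and $\sem D=\sem{D'}$.
\end{definition}

If $D$ is closed and determinate, $\sem D(w)$ is the probability of seeing
the menus of $w$ when its labels are chosen in turn. In general, the matrix
entries of $\sem D$ are computed by a finite weighted automaton. Hence $\rt$
is decidable by the standard method~\cite{tzeng} when the instruments have
algebraic entries.

\begin{theorem}\label{thm:main}
The least adequate equivalence is $\rt$, both on the class of all
computations and on the class of determinate ones. It is preserved by
prefixes, instruments, sources, sum, parallel composition and restriction.
\end{theorem}

\begin{proofsketch}
The hard part is to connect any $D\rt D'$ by bisimilarities and source
replacements. We build an interpreter $\Int(D)$ whose control state is only
the current menu. The rest of the control state of $D$ is kept in a register
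of qubits. After each step, the interpreter takes one qubit from a source
for each qubit of the register. It uses it as a one-time pad for that
qubit, measures the ciphertext, and ignores the result.

With $\Src_{01}$ the key has a definite value in each configuration. The
ciphertext then determines the register, so the transition system branches
exactly as that of $D$. With $\Src_\pm$ the ciphertext is independent of the
register, which stays in a mixed state. The transition system then branches
on menus only, and for such systems bisimilarity is equality of ready
traces. This gives the chain
\begin{equation}\label{eq:chain}
D\simc\Int_{01}(D)\swap\Int_\pm(D)\simc\Int_\pm(D')\swap\Int_{01}(D')\simc D'.
\end{equation}
The interpreter has finite control because its beliefs about the state of
$D$ are stored in a density operator.
\end{proofsketch}

The map $\sem D(w)$ is linear in the state. So every adequate equivalence
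identifies \emph{any} two ensembles with the same density operator, under
any continuation. This is the indistinguishability property
of~\cite{popl,aplas}, which therefore follows from a single instance.

\begin{example}\label{ex:linear}
Let $a,b,d,e$ be distinct labels that carry no qubits. Every adequate
equivalence identifies $a.(b.d.\nil\oplus b.e.\nil)$ with
$a.b.(d.\nil\oplus e.\nil)$. Hence none is a conservative extension of
probabilistic bisimilarity, even on determinate classical processes. For
repeated labels we get
\[
a.D_1+a.D_2\ \rt\ a.(D_1\oplus D_2)+a.(D_1\oplus D_2).
\]
A choice that is not named by a tag thus behaves as a fair coin.
\end{example}

\subsection{Physically Admissible Schedulers}\label{sec:sched}

Let $D$ be closed, and take the empty environment. A \emph{run} starts from
a configuration in the support of $\conf{1,D}$. At each step it records a
move, and a configuration in the support of the resulting transition. Its
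ready trace lists its menus and labels.

A \emph{scheduler} $\sigma$ is an arbitrary function that maps each finite
run, of any closed computation, to a sub-distribution on the moves of its
last process. It may inspect all the terms and density operators in the run.
The probability of a run is the product of the probabilities of its
configurations and of the choices of $\sigma$. The \emph{outcome}
$\Pr^\sigma_D(w)$ is the total probability of the runs with ready trace $w$.

A \emph{menu scheduler} $\theta$ sees only the ready trace $u$ of the run. It
picks a label $\ell$ of the last menu with probability $\theta(u)(\ell)$, and
then a move with that label uniformly at random. If $w_i$ is the prefix of
$w$ that ends in $m_i$, then
\begin{equation}\label{eq:menu}
\Pr\nolimits^\theta_D(w)=\sem D(w)\prod_{i=1}^n
  \frac{\theta(w_{i-1})(\ell_i)}{m_{i-1}(\ell_i)} .
\end{equation}

\begin{definition}[Admissibility]
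A scheduler $\sigma$ is \emph{admissible} on a class of closed computations
if the relation $\Pr^\sigma_D=\Pr^\sigma_{D'}$ is adequate on that class.
\end{definition}

\begin{theorem}\label{thm:sched}
Let $\mathcal K$ be the class of closed computations, or that of closed
determinate ones. A scheduler $\sigma$ is admissible on $\mathcal K$ if and
only if there is a menu scheduler $\theta$ such that
$\Pr^\sigma_D=\Pr^\theta_D$ for all $D\in\mathcal K$.
\end{theorem}

\begin{proofsketch}
By~\eqref{eq:chain} we may replace $D$ by $\Int_\pm(D)$, where a ready trace
determines the configuration. There $\Pr^\sigma_D(u\ell m)$ is
$\sem D(u\ell m)$ times a factor that does not depend on $m$. Both quantities
are affine in $D$, and this forces the factor to be independent of $D$ too.
\end{proofsketch}

Admissible schedulers observe all of $\rt$. A \emph{test} is a context
$B[\cdot]=\op{\rho}.(([\cdot]\parallel O)\setminus\tilde c)$, where the
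instrument prepares a state $\rho$ of the qubits of the hole and of $O$.

\begin{theorem}\label{thm:fa}
In the tagged calculus, let $P$ and $Q$ be determinate processes of the same
type. Then $P\rt Q$ if and only if $\Pr^\sigma_{B[P]}=\Pr^\sigma_{B[Q]}$ for
every test that makes $B[P]$ and $B[Q]$ closed and determinate, and every
$\sigma$ that is admissible on such computations.
\end{theorem}

Theorem~\ref{thm:main} bounds an equivalence from below and
Theorem~\ref{thm:fa} bounds it from above. Hence, on determinate tagged
processes, $\rt$ is the \emph{only} adequate equivalence that preserves the
outcomes of all tests under all admissible schedulers.

\begin{example}
The schedulers of~\cite{aplas} choose a tag blindly and stop if it is not
enabled. They are admissible, but not maximal. Let $a$ and $b$ have distinct
tags, and consider $(a.\nil+b.\nil)\oplus\nil$ and $a.\nil\oplus b.\nil$. Under a
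blind choice of either label, both move with probability $1/2$. The menu
scheduler that picks some enabled label moves with probability $1/2$ in the
first and $1$ in the second. By Theorem~\ref{thm:sched}, adding such
conditionals on present and past menus exhausts the admissible extensions.
\end{example}

\subsection{Equivalences without Tags}\label{sec:nogo}

The next theorem is about lqCCS itself~\cite{popl,aplas}, and uses neither
recursion nor fused operations. Recall that there $\E(q).P$ applies a channel
in one $\tau$-step, and $\mathbb M_{01}(q\rhd v).P$ measures $q$ in the
computational basis in one $\tau$-step, binding the outcome to $v$. The two
sources are the distributions
\begin{align*}
\Delta_{01}&=\tfrac12\bullet\conf{\proj0,c!q}+\tfrac12\bullet\conf{\proj1,c!q},\\
\Delta_{\pm}&=\tfrac12\bullet\conf{\proj+,c!q}+\tfrac12\bullet\conf{\proj-,c!q}.
\end{align*}
A coin that signals success with probability $p$ is
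$\Coin_p=\conf{\diag(p,1-p),\tau.\tau.T(q)}$, where
\[
T(q)=\mathbb M_{01}(q\rhd v).\,\mathbf{if}\ v=0\ \mathbf{then}\
 (\mathit{ok}!0\parallel\nil_q)\ \mathbf{else}\ \nil_q .
\]
Call a distribution \emph{closed} if its processes own all the qubits and
never exchange one with the outside. It then denotes an ordinary
probabilistic transition system, from which we erase the tags, if any. Two
closed distributions are \emph{bisimilar} if they give the same weight to
each class of strong probabilistic bisimilarity~\cite{ls,segala}, without
combined transitions.

\begin{theorem}\label{thm:nogo}
Let $\approx$ be an equivalence on lqCCS distributions such that
\begin{enumerate}
\item[(a)] bisimilar closed distributions are related;
\item[(b)] $\approx$ is preserved by the contexts $([\cdot]\parallel O)\setminus c$;
\item[(c)] $\Delta_{01}\approx\Delta_\pm$.
\end{enumerate}
Then $\Coin_p\approx\Coin_{p'}$ for all $p,p'\in(0,1)$.
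\end{theorem}

\begin{proof}
For $x,y\in[0,1]$, let $\E_{x,y}$ be the channel that maps a state $\rho$ to
$\diag(r,1-r)$, where $r=x\bra0\rho\ket0+y\bra1\rho\ket1$. For a finite
nonempty $G\subseteq[0,1]^2$, put
\[
B_G[\cdot]=\Big([\cdot]\parallel c?z.\sum_{(x,y)\in G}\E_{x,y}(z).T(z)\Big)\setminus c .
\]
In the tagged syntax, give distinct tags to the summands. The configuration
$B_G[\conf{\rho,c!q}]$ is closed. It does a $\tau$-step, then chooses by a
$\tau$-step a bias from the set
\[
X=\{x\bra0\rho\ket0+y\bra1\rho\ket1\mid(x,y)\in G\},
\]
and then tosses a coin with that bias. Its bisimilarity class depends only
on $X$. Let $N(X)$ be a configuration in this class, with
$N(\{p\})=\Coin_p$.

Suppose that both projections of $G$ equal $X$. Then both configurations of
$B_G[\Delta_{01}]$ are bisimilar to $N(X)$. Both configurations of
$B_G[\Delta_\pm]$ are bisimilar to $N(Y)$, where
$Y=\{(x+y)/2\mid(x,y)\in G\}$. By (a), (b) and (c), $N(X)\approx N(Y)$.

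Let $0<\delta\le\min(p,1-p)$, $u=p-\delta$ and $v=p+\delta$. We apply this
observation four times:
\[
\begin{array}{c@{\qquad}c@{\qquad}c}
X & G & Y\\ \hline
\{u,v\} & \{(u,v),(v,u)\} & \{p\}\\
\{u,v\} & X\times X & \{u,p,v\}\\
\{u,p,v\} & \{(u,v),(v,u),(p,v),(v,p)\} & \{p,\,p+\delta/2\}\\
\{p,\,p+\delta/2\} & \{(p,p+\delta/2),(p+\delta/2,p)\} & \{p+\delta/4\}
\end{array}
\]
Hence $\Coin_p\approx\Coin_{p+\delta/4}$. If $0<p<p'<1$, finitely many such
steps, each of length at most $\min(p,1-p')/4$, lead from $p$ to $p'$.
\qed\end{proof}

Hypothesis (a) holds for any semantics that is coarser than untagged strong
bisimilarity, so passing to a weak or a testing equivalence does not help.
Nor does passing to a distance. Let $d$ be a pseudometric that vanishes on
bisimilar closed distributions and is not increased by the contexts in (b).
The four steps with $p=\delta=1/2$ give
$d(\Delta_{01},\Delta_\pm)\ge\frac14\,d(\Coin_{1/2},\Coin_{5/8})$.

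We now return to the calculus of Section~\ref{sec:calc} and determine what
survives. Let $\equiv$ be the least equivalence on all computations that
contains $\sim$ and $\swap$. For a ready trace $w$, let $w^\flat$ replace each
menu by its underlying set, and put
$\sem D^\flat(v)=\sum_{w^\flat=v}\sem D(w)$.

\begin{definition}[Possibilistic Equivalence]
We write $D\poss D'$ if $D$ and $D'$ have the same type and, for every $v$,
the Choi operators of $\sem D^\flat(v)$ and $\sem{D'}^\flat(v)$ have the same
range.
\end{definition}

For closed computations, this says that the same traces of sets and labels
are possible.

\begin{theorem}\label{thm:poss}
The relation $\poss$ contains $\equiv$ and is preserved by the operators
listed in Theorem~\ref{thm:main}. For recursion-free processes $P$ and $Q$,
we have $P\equiv Q$ if and only if $P\poss Q$.
\end{theorem}

\begin{proofsketch}
We first reduce to determinate $P$ and $Q$. If the ranges agree, then
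$\sem P$ is a mixture of $\sem Q$ and of the behaviour of some process $R$.
As in Example~\ref{ex:linear}, a mixture is a choice, so $P\equiv Q+R$.
Idempotence gives $P\equiv P+Q$, and symmetrically $Q\equiv P+Q$.
\end{proofsketch}

\begin{example}
Consider a process that receives a qubit and forwards it through the channel
$\rho\mapsto(1-\varepsilon)\rho+\varepsilon\I/2$. Its Choi operator has full
rank for each $\varepsilon\in(0,1]$. So $\equiv$ identifies an almost perfect
wire with one that transmits nothing but noise.
\end{example}

\section{Conclusions and Future Work}\label{sec:conc}

We combined bisimilarity with the indistinguishability of two qubit sources
and computed the consequences. With tags they generate ready-trace
equivalence (Theorem~\ref{thm:main}). This is the contextual equivalence of
the admissible schedulers, which are the menu schedulers
(Theorems~\ref{thm:sched} and~\ref{thm:fa}). With untagged, idempotent choice
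they erase probabilities (Theorems~\ref{thm:nogo} and~\ref{thm:poss}). A
compositional and physically sound theory that observes probabilities must
therefore name its choices, read them as random, or stop treating bisimilar
configurations as equal.

\paragraph{\textbf{Future Work.}}
For recursive processes we have shown only that $\equiv$ lies between $\rt$
and $\poss$, and an exact description is open. Our interpreter needs finite
control and fused operations, and it would be useful to know how much of
Theorem~\ref{thm:main} holds without them. Finally, schedulers that read
program text, or that are local to one component, are not invariant under
bisimilarity. Their classification calls for different axioms.

\appendix

\section{Proofs of Section~\ref{sec:rt}}

The first three lemmas treat $\poss$ together with $\rt$. For a configuration
$C=\conf{\rho,P}$ with environment $E$, define the CP map
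\[
\sem C(w)\colon\lin(\In(w))\to\lin(\Out(w)\otimes E),\qquad
\sem C(w)(X)=\sem P(w)(\rho\otimes X).
\]
Its value at $w=m$ is $\env(C)$ if $m=\menu(P)$, and zero otherwise.

\begin{lemma}\label{lem:bis}
If $D\simc D'$ then $D\rt D'$. If $D\sim D'$ then $D\poss D'$.
\end{lemma}
\begin{proof}
Let $C=\conf{\rho,P}$. Obtain $C^\ell$ from $C$ by placing, in front of its
environment, a maximally entangled state of $\In_\ell$ and a reference copy.
This is done by a channel on the environment. The definition of $\sem P$
gives
\begin{equation}\label{eq:choi}
\Ch\sem C(m\ell w)=\ind{\menu(P)=m}\,\dim(\In_\ell)
 \sum_{C^\ell\xrightarrow{\ell}\Delta}\ \sum_{C'}\Delta(C')\,\Ch\sem{C'}(w),
\end{equation}
where the outer sum has one term for each $\ell$-move of $P$.

Take a counting bisimulation. Related configurations have the same $\env$.
They have the same menu, since the multiplicity of $\ell$ is the number of
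$\ell$-transitions of $C^\ell$. By~\eqref{eq:choi} and induction on $w$, the
operator $\Ch\sem C(w)$ is constant on each class.

Take an ordinary bisimulation. Related configurations have the same set of
labels. Equation~\eqref{eq:choi} also holds for $\sem\cdot^\flat$, with sets as
menus. By Fact~\ref{fact}(2), the range of its right-hand side depends only
on the set of the ranges of the summands with positive weight. By induction,
the range of $\Ch\sem C^\flat(v)$ is constant on each class.

Finally, let $\rho$ be maximally entangled between $\hilb_D$ and the
environment. Then $\Ch\sem D(w)$ is $\dim(\hilb_D)$ times the average of
$\Ch\sem C(w)$ over $\conf{\rho,D}$, and likewise for $\sem\cdot^\flat$. Both
claims follow.
\qed\end{proof}

\begin{lemma}\label{lem:src}
If $D\swap D'$ then $D\rt D'$, and hence $D\poss D'$.
\end{lemma}
\begin{proof}
Let $D^\circ$ replace every source, also in definitions, by the one-outcome
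instrument that prepares $\I/2$. The two maps of either source add up to
this preparation. By induction on $D$, the list $\br(D^\circ)$ is obtained
from $\br(D)$ by applying ${}^\circ$ to the targets and merging some branches
with equal targets, adding their maps. By induction on the definition of
moves, there is a label-preserving bijection between $\mv(P)$ and
$\mv(P^\circ)$ under which the lists are related in the same way. Merging
does not affect the sums that define $\sem\cdot$. So
$\sem D(w)=\sem{D^\circ}(w)$ by induction on $w$. If $D\swap D'$, then $D^\circ$
and $D'^\circ$ coincide.
\qed\end{proof}

\begin{lemma}\label{lem:cong}
Prefixes, instruments, sources, sum, parallel composition and restriction
preserve $\rt$ and $\poss$.
\end{lemma}
\begin{proof}
We express the semantics of each compound term through that of its
components. For instruments and sources,
$\sem{\op\Ins.(D_i)_i}(w)=\sum_i\sem{D_i}(w)\circ\E_i$. The same sum is the
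value of $\ell\op\Ins.(D_i)_i$ at $\{\ell\}\ell w$. If $P$ and $Q$ have menus $m$
and $m'$, then $P+Q$ has menu $m+m'$ and
\begin{equation}\label{eq:sum}
\sem{P+Q}((m+m')\ell w)=\sem P(m\ell w)+\sem Q(m'\ell w).
\end{equation}
If no label performed in $w$ is on $c$, then $\sem{P\setminus c}(w)$ is the sum
of $\sem P(w')$ over the $w'$ that become $w$ when the labels on $c$ are
deleted from their menus. Otherwise it is zero.

For parallel composition, a \emph{path} is a sequence of consecutive moves
with a branch chosen in each. Its map is the composite of the maps of these
branches, followed by the trace over the qubits of the last process. Thus
$\sem P(w)$ is the sum of the maps of the paths with ready trace $w$.

A path of $P\parallel Q$ consists of a path of $P$, a path of $Q$, and a
pattern that says at each step whether $P$ moves, $Q$ moves, or the two
synchronise. The menu of $P'\parallel Q'$ is a function of the menus of $P'$
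and $Q'$. So the ready trace of the path is determined by the pattern and by
the ready traces $u,u'$ of the two components.

If the component paths have maps $\Phi$ and $\Psi$, the whole path has Choi
operator $\bra\Omega(\Ch\Phi\otimes\Ch\Psi)\ket\Omega$. Here $\ket\Omega$ is the
tensor product, over the synchronisations, of the vectors $\sum_a\ket{aa}$ on
the output factor of the sender and the input factor of the receiver. This
is the link product of~\cite{cdp}, and it is bilinear. Summing over paths,
$\Ch\sem{P\parallel Q}(w)$ is the sum of
\[
\bra\Omega\big(\Ch\sem P(u)\otimes\Ch\sem Q(u')\big)\ket\Omega
\]
over the patterns and pairs $u,u'$ that yield $w$.

This proves the claim for $\rt$. The same formulas hold for $\sem\cdot^\flat$
with sets as menus. They are built from sums, tensor products and positive
maps of Choi operators. These preserve the property that two positive
operators are each bounded by a multiple of the other. The claim for $\poss$
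follows by Fact~\ref{fact}(2).
\qed\end{proof}

Consider the configurations that can be reached from the distributions
$\conf{\rho,D}$, for any $\rho$, by transitions and by channels on the
environment. We call $D$ \emph{transparent} if the following hold.
\begin{itemize}
\item All transitions of such a configuration with the same label have the
same target distribution.
\item Each of these targets, and each $\conf{\rho,D}$, has at most one
configuration with any given menu in its support.
\end{itemize}

\begin{lemma}\label{lem:transp}
If $D$ and $D'$ are transparent and $D\rt D'$, then $D\simc D'$.
\end{lemma}
\begin{proof}
On the configurations reached from $D$ or $D'$, let $C\rel C'$ if they have
environments of the same size and $\sem C=\sem{C'}$. Elsewhere let $\rel$ be
the identity. Related configurations have the same menu and the same
$\env$. The relation is closed under channels, because
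$\sem{\Lambda C}(w)=\Lambda\circ\sem C(w)$.

Let $C=\conf{\rho,P}$ have menu $m$ and $n=m(\ell)>0$ transitions labelled
$\ell$. They all lead to one distribution $\sum_{m'}p_{m'}\bullet C_{m'}$, where
$C_{m'}$ has menu $m'$. Write $\rho=\sum_{a,b}\rho_{ab}\otimes\ket a\bra b$,
where $\ket a\bra b$ acts on the qubits of the environment that $\ell$
receives. For $w$ starting with $m'$,
\begin{align*}
n\,p_{m'}\,\sem{C_{m'}}(w)(X)
&=\sum_{a,b}\sem P(m\ell w)\big(\rho_{ab}\otimes\ket a\bra b\otimes X\big)\\
&=\sum_{a,b}\bra a\,\sem C(m\ell w)\big(\ket a\bra b\otimes X\big)\,\ket b .
\end{align*}
In the last line, the outer $\bra a$ and $\ket b$ act on those same qubits of
the environment. So the left-hand side depends only on $\sem C$. Taking
$w=m'$ and the trace shows that $\sem C$ determines $p_{m'}$. When
$p_{m'}>0$, it then determines $\sem{C_{m'}}$. Hence $\rel$ is a counting
bisimulation.

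Similarly, write $\conf{\rho,D}=\sum_mp_m\bullet C_m$. For $w$ starting with
$m$ we have $p_m\sem{C_m}(w)(X)=\sem D(w)(\rho\otimes X)$. So $\conf{\rho,D}$
and $\conf{\rho,D'}$ induce the same distribution on classes.
\qed\end{proof}

\begin{lemma}\label{lem:int}
For each computation $D$ there are computations
$\Int_{01}(D)\swap\Int_\pm(D)$ such that $D\simc\Int_{01}(D)$ and
$\Int_\pm(D)$ is transparent. If $D$ is determinate, or closed, so are they.
\end{lemma}
\begin{proof}
\emph{The registers.}
Let $\mathcal P$ contain one representative, up to renaming of qubits, of
each process reachable from $D$. Let $J$ be the finite set of occurrences of
branches in $\br(D)$ and in the moves of the processes in $\mathcal P$. Write
$(\E_j,P_j)$ for the branch $j$. We absorb renamings into $\E_j$, so that
$P_j\in\mathcal P$. If $P\in\mathcal P$ has $n>0$ moves labelled $\ell$, number
them by $\Z_n$, and let $J(P,\ell,i)\subseteq J$ be the set of branches of the
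$i$-th one. Let $N\ge1$ be a common multiple of all these numbers $n$.

The interpreter owns two lists of qubits, $K$ and $M$. In $K$, assign
distinct computational basis vectors to the pairs $(j,z)\in J\times\Z_N$, and
let $\Pi_{j,z}$ be their projectors. The list $M$ is long enough to hold the
qubits of any $P\in\mathcal P$. We view $\hilb_P$ as a subspace of the space of
$M$ by padding with $\ket0$.

\smallskip\noindent\emph{The instruments.}
Let $J'$ be the set of branches of a move, or of $D$. It defines an
instrument $\F_{J'}$ whose outcomes are menus:
\[
\F_{J',m'}(X)=\frac1N\sum_{z'\in\Z_N}\
 \sum_{\substack{j'\in J'\\ \menu(P_{j'})=m'}}\Pi_{j',z'}\otimes\E_{j'}(X).
\]
Let $m$ be a menu of a process in $\mathcal P$, let $n=m(\ell)>0$ and let
$i\in\Z_n$. The instrument $\Ins_{m,\ell,i}$ acts on $K$, $M$ and $\In_\ell$. It
measures $K$ in the computational basis, without reporting the result.
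Suppose that it finds $(j,z)$ with $\menu(P_j)=m$. Then it discards $K$ and the
padding, applies $\F_{J(P_j,\ell,(i+z)\bmod n)}$, and reports the outcome of the
latter. In the other cases, which will not arise, it prepares a fixed state
and reports a fixed menu.

\smallskip\noindent\emph{The one-time pad.}
For a qubit $k$ of $K$ and a fresh qubit $r$, consider the instrument from
$k,r$ to $k$ with outcomes $o\in\{0,1\}$ and Kraus operators
\[
G_o=\sum_{b\in\{0,1\}}\proj b_k\otimes\bra{(b+o)\bmod2}_r .
\]
It is a controlled-not from $k$ to $r$, followed by a measurement of $r$. For
$e\in\{0,1\}$ and the Pauli operator $Z$, we have
\[
G_o\ket e_r=\proj{(e+o)\bmod 2}_k,\qquad
G_o\ket+_r=\tfrac1{\sqrt2}\I_k,\qquad
G_o\ket-_r=\tfrac{(-1)^o}{\sqrt2}Z_k .
\]
The computation $\Leak.P$ handles the qubits $k$ of $K$ in turn. For each it
takes $r$ from a source and applies this instrument, with the same
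continuation for both outcomes. At the end it continues as $P$. The
identities above have two consequences.
\begin{itemize}
\item With $\Src_{01}$, the distribution $\conf{\rho,\Leak.P}$ is the one
obtained by measuring $K$ in the computational basis.
\item With $\Src_\pm$, if $\rho$ is block diagonal in that basis, then every
branch leaves it unchanged up to a scalar. So $\conf{\rho,\Leak.P}$ is the
point distribution on $\conf{\rho,P}$.
\end{itemize}

\noindent\emph{The interpreter.}
Take a fresh constant $A_m$, owning $K$ and $M$, for each menu $m$ of a
process in $\mathcal P$. Define
\[
A_m=\sum_{\ell\in m^\flat}\ \sum_{i\in\Z_{m(\ell)}}
 \ell\op{\Ins_{m,\ell,i}}.(\Leak.A_{m'})_{m'},\qquad
\Int(D)=\op{\F_{\br(D)}}.(\Leak.A_m)_m .
\]
Let $\Int_{01}(D)$ use $\Src_{01}$ throughout, and $\Int_\pm(D)$ use $\Src_\pm$.
Since $\menu(A_m)=m$, they are determinate or closed whenever $D$ is.

\smallskip\noindent\emph{The first source.}
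For a state $\rho$ on $\hilb_{P_j}\otimes E$, put
\[
f\big(\conf{\Pi_{j,z}\otimes\rho,\,A_{\menu(P_j)}}\big)=\conf{\rho,P_j},
\]
and let $f$ fix all other configurations. The function $f$ preserves $\env$
and commutes with channels on the environment. The $i$-th $\ell$-transition of
the configuration on the left leads to
\[
\sum_{j'}\sum_{z'\in\Z_N}\frac{\tr\E_{j'}(\rho)}N\bullet
\conf{\Pi_{j',z'}\otimes\E_{j'}(\rho)/\tr\E_{j'}(\rho),\,A_{\menu(P_{j'})}},
\]
where $j'$ ranges over $J(P_j,\ell,(i+z)\bmod n)$. Its image under $f$ is the
target of the $\ell$-transition of $\conf{\rho,P_j}$ with number
$(i+z)\bmod n$. As $i\mapsto i+z$ permutes $\Z_n$, the kernel of $f$ is a
counting bisimulation. In the same way, $f$ maps $\conf{\rho,\Int_{01}(D)}$ to
$\conf{\rho,D}$. Hence $D\simc\Int_{01}(D)$.

\smallskip\noindent\emph{The second source.}
Call $\conf{\rho,A_m}$ \emph{balanced} if
$\rho=\frac1N\sum_{j,z}\Pi_{j,z}\otimes\rho_j$, where $\rho_j$ is a positive
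operator on $\hilb_{P_j}\otimes E$ that vanishes unless $\menu(P_j)=m$. Each
distribution $\conf{\rho,\Int_\pm(D)}$ consists of balanced configurations, at
most one for each menu. Channels on the environment preserve balance.

In a balanced configuration, outcome $m'$ of $\Ins_{m,\ell,i}$ produces
\[
\frac1N\sum_{j,z}\F_{J(P_j,\ell,(i+z)\bmod n),m'}(\rho_j)
=\frac1n\sum_j\sum_{i'\in\Z_n}\F_{J(P_j,\ell,i'),m'}(\rho_j),
\]
because $n$ divides $N$. This operator does not depend on $i$. If nonzero, it
is balanced for $m'$ after normalisation. It is block diagonal, so $\Leak$
leaves it unchanged. Thus all the $\ell$-transitions have the same target,
which has at most one configuration for each menu, and that configuration is
balanced. Hence $\Int_\pm(D)$ is transparent.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:bis}--\ref{lem:cong}, $\rt$ is adequate and is preserved by
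the operators. Conversely, let $D\rt D'$. By Lemma~\ref{lem:int} and the
adequacy of $\rt$, the computations $\Int_\pm(D)$ and $\Int_\pm(D')$ are
transparent and $\rt$-equivalent. Lemma~\ref{lem:transp} gives
$\Int_\pm(D)\simc\Int_\pm(D')$, which completes the chain~\eqref{eq:chain}. The
chain consists of determinate computations if $D$ and $D'$ are determinate.
So every adequate equivalence on either class relates $D$ and $D'$.
\qed\end{proof}

\section{Proofs of Section~\ref{sec:sched}}

\begin{proof}[of Theorem~\ref{thm:sched}]
By~\eqref{eq:menu}, the outcome of a menu scheduler depends only on $\sem D$.
Since $\rt$ is adequate, this proves one direction.

Let $\sigma$ be admissible on $\mathcal K$, and let $D\in\mathcal K$. Fix a ready
trace $u$ with $\sem D(u)>0$, and a label $\ell$ with multiplicity $n_\ell>0$ in
the last menu of $u$. We claim that there is a number $k_D\ge0$ with
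\begin{equation}\label{eq:factor}
\Pr\nolimits^\sigma_D(u\ell m)=k_D\,\sem D(u\ell m)\qquad\text{for all }m.
\end{equation}
By Lemma~\ref{lem:int}, neither $\Pr^\sigma_D$ nor $\sem D$ changes when $D$ is
replaced by $\Int_\pm(D)\in\mathcal K$. So assume that $D$ is transparent.
Then all runs with ready trace $u$ end in the same configuration, whose
$\ell$-transitions all lead to one distribution $\sum_mp_m\bullet C_m$. Hence
$\sem D(u\ell m)=n_\ell\sem D(u)\,p_m$. Also $\Pr^\sigma_D(u\ell m)=a\,p_m$, where
$a$ is the probability that $u$ occurs and $\sigma$ then picks an $\ell$-move.
This proves~\eqref{eq:factor}.

Next we show that $k_D$ does not depend on $D$. Take $D_1,D_2\in\mathcal K$
with $\sem{D_i}(u)>0$. The vectors $v_i=(\sem{D_i}(u\ell m))_m$ are nonzero,
since their entries add up to $n_\ell\sem{D_i}(u)$. The initial distribution
of $D=D_1\oplus D_2$ is the average of those of $D_1$ and $D_2$. So $\sem D$ and
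$\Pr^\sigma_D$ are averages too, and~\eqref{eq:factor} gives
\[
k_D\,(v_1+v_2)=k_{D_1}v_1+k_{D_2}v_2 .
\]
If $v_1$ and $v_2$ are linearly independent, then $k_{D_1}=k_{D_2}$. Otherwise,
build from sums and plain prefixes a process $D_3\in\mathcal K$ that offers
the menus of $u$ in turn, and then offers only a label on a fresh channel
that carries no qubits. Its vector is independent of $v_1$ and of $v_2$. Hence
$k_{D_1}=k_{D_3}=k_{D_2}$. Write $k(u\ell)$ for the common value.

Put $\kappa(m)=1$ and $\kappa(u\ell m)=k(u\ell)$. Then
$\Pr^\sigma_D(w)=\kappa(w)\sem D(w)$ whenever $\sem D(w)>0$. If $\sem D(w)=0$,
no run has ready trace $w$, and every scheduler has outcome zero there. The
choices of $\sigma$ are sub-distributions, so
$\sum_{\ell,m}\Pr^\sigma_D(u\ell m)\le\Pr^\sigma_D(u)$. Dividing by $\sem D(u)$
gives $\sum_\ell n_\ell\,k(u\ell)\le\kappa(u)$. Therefore
$\theta(u)(\ell)=n_\ell\,k(u\ell)/\kappa(u)$ defines a menu scheduler, where we
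take $\theta(u)=0$ if $\kappa(u)=0$ or if $u$ occurs in no computation of
$\mathcal K$. The product in~\eqref{eq:menu} telescopes to $\kappa(w)$. Hence
$\Pr^\theta_D=\Pr^\sigma_D$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:fa}]
If $P\rt Q$, then $B[P]\rt B[Q]$ by Lemma~\ref{lem:cong}. The outcomes agree
by Theorem~\ref{thm:sched} and~\eqref{eq:menu}.

Conversely, let $\sem P(w)\ne\sem Q(w)$. Let $\ell'_1,\dots,\ell'_k$ be the
labels performed in $w$ that carry qubits. Products of states span the
domain of these maps, and products of projectors span their codomain. So
there are a state $\rho$ on $\hilb_P$, states $X_i$ on $\In_{\ell'_i}$ and
projectors $Y_i$ on $\Out_{\ell'_i}$ such that the number
\begin{equation}\label{eq:test}
\tr\big[(Y_1\otimes\dots\otimes Y_k)\,\sem P(w)(\rho\otimes X_1\otimes\dots\otimes X_k)\big]
\end{equation}
differs from the corresponding number for $Q$. On trivial spaces we take
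$X_i=1$ and $Y_i=1$.

Let $\tilde c$ list the channels of $P$ and $Q$ that carry qubits. We define
observers $O_0,\dots,O_k$ that own no qubits. For each $c$ in $\tilde c$, every
$O_i$ offers $t_{c!}\tags c!$ and $t_{c?}\tags c?$, where the $t_{c!}$ and $t_{c?}$
are distinct fresh atoms. For $i<k$, the summand of $O_i$ that is
complementary to $\ell'_{i+1}$ acts as follows. If it is an output, it sends
$X_{i+1}$ and continues as $O_{i+1}$. If it is an input, it measures
$\{Y_{i+1},\I-Y_{i+1}\}$ on the received qubits, discards them, and continues as
$O_{i+1}$ on the first outcome. All other outcomes and summands lead to a
process $F$ that offers a single label, on a fresh channel without qubits.

Put $B[\cdot]=\op\rho.(([\cdot]\parallel O_0)\setminus\tilde c)$. For $P'$
reachable from $P$ or $Q$, the menu of $(P'\parallel O_i)\setminus\tilde c$ is
that of $P'$ under the renaming
\[
s\tags c?\mapsto(s,t_{c!})\tags\tau,\qquad s\tags c!\mapsto(s,t_{c?})\tags\tau
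\qquad(c\text{ in }\tilde c).
\]
This renaming is injective on the labels of $P$ and $Q$, by freshness. So
$B[P]$ and $B[Q]$ are closed and determinate. Let $\hat w$ be the renaming of
$w$. Its menus do not contain the label of $F$, so only the branches that
follow $O_0,\dots,O_k$ contribute to it. Hence $\sem{B[P]}(\hat w)$ equals
\eqref{eq:test}, and likewise for $Q$. The menu scheduler that follows the
labels of $\hat w$ is admissible, and by~\eqref{eq:menu} it separates the two.
\qed\end{proof}

\section{Proofs of Section~\ref{sec:nogo}}

We need the realisation theorem for quantum combs~\cite{gw,cdp} in a
tree-shaped form, and we include its proof. Fix a type with space $\hilb$ and
a finite set of labels $m_0$. A \emph{behaviour} assigns to each ready trace
$w$ a CP map $\beta(w)\colon\lin(\hilb\otimes\In(w))\to\lin(\Out(w))$, subject to
the following conditions.
\begin{itemize}
\item Only finitely many $\beta(w)$ are nonzero. For these $w$, the menus are
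sets, and each label belongs to the menu before it.
\item $\beta(m)=\ind{m=m_0}\cdot\tr$.
\item $\sum_m\tr_{\Out_\ell}\circ\,\beta(w\ell m)=\beta(w)\otimes\tr_{\In_\ell}$
whenever $\ell$ is in the last menu of $w$.
\end{itemize}
If $P$ is determinate and recursion-free, then $\sem P$ is a behaviour,
because the maps of each move form an instrument.

\begin{lemma}\label{lem:real}
Every behaviour is $\sem R$ for some determinate recursion-free process $R$.
\end{lemma}
\begin{proof}
For each $w$ with $\beta(w)\neq0$, choose a dilation
$V_w\colon\hilb\otimes\In(w)\to\Out(w)\otimes\mathcal M_w$, where $\mathcal M_w$ is a
space of qubits. Take $\mathcal M_{m_0}=\hilb$ and $V_{m_0}=\I$.

Let $\ell$ be in the last menu of $w$, and let $m$ range over the menus with
$\beta(w\ell m)\ne0$. By the third condition there is at least one such $m$,
and $V_w\otimes\I_{\In_\ell}$ and $\bigoplus_mV_{w\ell m}$ are dilations of the same
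map into $\lin(\Out(w))$. Fact~\ref{fact}(3) gives a partial isometry $W$ with
components $W_m\colon\mathcal M_w\otimes\In_\ell\to\Out_\ell\otimes\mathcal M_{w\ell m}$
such that
\[
V_{w\ell m}=(\I\otimes W_m)(V_w\otimes\I).
\]
The two dilations preserve the norms of the same vectors in the same way,
because they dilate the same map. So the projector $\I-W^\dag W$ annihilates
the image of $V_w\otimes\I$. Complete the maps $X\mapsto W_mXW_m^\dag$ to an
instrument $\Ins_{w,\ell}$ by adding to one of them the map
$X\mapsto\tr((\I-W^\dag W)X)\,\omega$, for some state $\omega$.

Define $R_w=\sum_\ell\ell\op{\Ins_{w,\ell}}.(R_{w\ell m})_m$, where $R_w$ owns the
qubits of $\mathcal M_w$ and $\ell$ ranges over the last menu of $w$. This is a
finite determinate term. By induction, the only path of $R_{m_0}$ with ready
trace $w$ applies $X\mapsto V_wXV_w^\dag$ before the final trace, since the
added maps never contribute. Hence $\sem{R_{m_0}}(w)=\beta(w)$. If
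$\beta(w)=0$, then $\beta$ vanishes on all extensions of $w$ by the first and
third conditions, and $R_{m_0}$ has no path with ready trace $w$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:poss}]
The first sentence of the theorem follows from
Lemmas~\ref{lem:bis}--\ref{lem:cong}. It remains to show that $P\poss Q$ implies
$P\equiv Q$ for recursion-free processes. Note that $\equiv$ is adequate, so it
contains $\rt$ by Theorem~\ref{thm:main}.

\smallskip\noindent\emph{Reduction to determinate processes.}
Let $N$ be a common multiple of the nonzero multiplicities in the menus
reachable from $P$. We define three sums of prefixes $P^*$, $\bar P$ and
$\bar P^*$, by induction on the length of the longest path. Let $P$ have the
$\ell$-moves $(\ell,L_1),\dots,(\ell,L_n)$, with $n>0$.
\begin{itemize}
\item $P^*$ has $N/n$ copies of each move $(\ell,L_i)$, with each target $P'$
replaced by $P'^*$.
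\item $\bar P$ has a single $\ell$-move. Its branches are the pairs
$(\E/n,\bar P')$, for $(\E,P')$ in $L_1,\dots,L_n$.
\item $\bar P^*$ has $N$ copies of this single move, with each target $\bar P'$
replaced by $\bar P'^*$.
\end{itemize}
Duplicating moves preserves $\sim$, so $P\sim P^*$ and $\bar P^*\sim\bar P$. The
processes $P^*$ and $\bar P^*$ have the same menu, and both count each branch of
$L_1,\dots,L_n$ with total weight $N/n$. By induction $P^*\rt\bar P^*$. Hence
$P\equiv\bar P$, and $\bar P$ is determinate and recursion-free. Since
${\equiv}\subseteq{\poss}$, we may assume that $P$ and $Q$ are determinate.

\smallskip\noindent\emph{Absorption.}
Now $P\poss Q$ says that $\Ch\sem P(w)$ and $\Ch\sem Q(w)$ have the same range
for all $w$. In particular, $P$ and $Q$ have the same menu. Only finitely many
of these operators are nonzero. So, by Fact~\ref{fact}, there is an integer
$n\ge2$ such that $n\sem P(w)-\sem Q(w)$ is CP for all $w$. The equations that
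define a behaviour are preserved by affine combinations. Hence
$(n\sem P-\sem Q)/(n-1)$ is a behaviour, and by Lemma~\ref{lem:real} it equals
$\sem R$ for some determinate process $R$ with the same menu.

Write $nP$ for the sum of $n$ copies of $P$. By~\eqref{eq:sum},
$nP\rt Q+(n-1)R$. Processes with the same set of moves are related by $\sim$,
and $\rt$ is preserved by sums. Therefore
\[
P+Q\ \sim\ nP+Q\ \rt\ Q+(n-1)R+Q\ \sim\ Q+(n-1)R\ \rt\ nP\ \sim\ P .
\]
So $P\equiv P+Q$. By symmetry $Q\equiv Q+P\sim P+Q$, and hence $P\equiv Q$.
\qed\end{proof}

\end{document}
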